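# Extremal Rays on a Normal Conformal Variety

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $X$ be a normal complex projective variety of dimension $n\ge 3$. By a *conformal structure* on $X$ we mean a holomorphic conformal structure on its smooth locus $X_{\rm reg}$, that is, a nowhere degenerate section of $S^2\Omega^1\otimes N$ for some line bundle $N$ on $X_{\rm reg}$. No condition is imposed at the singular points. The basic examples are the quotients $Q^n/\Gamma$ of a smooth hyperquadric by a finite group acting freely in codimension one.

Kobayashi and Ochiai [15] classified the conformal Kähler–Einstein manifolds, and asked whether $Q^n$ is the only conformal Fano manifold. Ye [20] proved more: if $X$ is smooth and $K_X$ is not nef, then $X\cong Q^n$. Hwang and Mok [11] then treated irreducible reductive $G$-structures on uniruled manifolds, and Biswas and McKay [3] treated Cartan geometries on Kähler manifolds containing a rational curve. Jahnke and Radloff classified the smooth projective conformal threefolds [12] and the flat case in all dimensions [13]. Recently Corrêa and Massarenti [7] obtained a version of Ye's theorem for simple normal crossing pairs. In all these classifications the underlying variety is smooth.

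**Question.** *For which singularities does Ye's theorem remain true?*

Our main result assumes nothing about the singularities beyond what is needed to speak of nefness. Write $\operatorname{Nlc}(X)$ for the set of points where $X$ is not log canonical.

**Theorem 2.1.** *Let $X$ be a normal projective variety of dimension $n\ge3$ with a conformal structure. Suppose that $K_X$ is $\mathbb Q$-Cartier and not nef. Then exactly one of the following holds.*

1. *$X\cong Q^n/\Gamma$ with its standard conformal structure, where $\Gamma$ is a finite group acting freely in codimension one.*
2. *There is an irreducible curve $C\subset X_{\rm sing}$ which meets $\operatorname{Nlc}(X)$ and has $K_X\cdot C<0$.*

*Both cases occur for every $n\ge 3$.*

**Corollary 2.6.** *Let $X$ be as in Theorem 2.1. If $X$ has isolated singularities, of any kind, or if $X$ is log canonical, then $X\cong Q^n/\Gamma$. If $X$ has isolated complete intersection singularities, then $X\cong Q^n$.*

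One cannot replace "isolated" by "of dimension at most one". Our examples for case (2) are birational to manifolds of general type, and their singular locus is a finite union of curves. We do not know whether the curve in (2) can always be chosen inside $\operatorname{Nlc}(X)$, nor whether $K_X$ is always pseudoeffective in that case.

Ye's proof deforms extremal rational curves, and this method is not available when the curves meet bad singularities. We study an extremal contraction $\phi:X\to Y$ directly, assuming that (2) fails. There are three steps.

- We show that no positive-dimensional fibre meets $\operatorname{Nlc}(X)$. Otherwise a modification of $X$ has a contraction with one-dimensional fibres. The Hilbert–Mumford criterion, applied to Taylor series in normal coordinates, shows that such a fibre has dimension at least $n/2$.
- We show that $\phi$ is not birational. A flip or divisorial contraction increases a certain log discrepancy, and the normal conformal connection prevents this.
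- We show that $Y$ is a point, and that the connection is flat with finite monodromy.

Section 1 contains two results, on differential operators and on connections near a singular point, which do not involve conformal geometry. Section 2 contains the examples and the proof of Theorem 2.1.

We work over $\mathbb C$ and use the terminology of [16]. Boundaries have rational coefficients, and $A_X(S)$ is the log discrepancy of a divisor $S$ over $X$. An *lc place* of a pair is a divisor of log discrepancy zero. An open set is *big* if its complement has codimension at least two. Connections are not assumed flat.

A conformal structure on a normal projective variety is algebraic, since the ratios of its coefficients in a rational frame extend meromorphically by Levi's theorem. An algebraic conformal structure on a big open subset of $X_{\rm reg}$ extends to $X_{\rm reg}$.

We use three results of the minimal model program.

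**(M1)** [8, Theorem 1.1] Let $(X,B)$ be projective over $Y$, with $X$ normal, $B\ge0$ and $K_X+B$ $\mathbb Q$-Cartier. Then $\overline{NE}(X/Y)$ is the sum of its $(K_X+B)$-nonnegative part, the closed cone spanned by curves in the non-lc locus, and certain $(K_X+B)$-negative extremal rays. Each of these rays has a contraction, and line bundles of degree zero on the ray descend.

**(M2)** [2, Theorem 1.1] Let $X\to Y$ be projective and birational. Let $(X,B+B')$ be lc, with $B,B'\ge0$, $B'$ $\mathbb Q$-Cartier and $K_X+B+B'\sim_{\mathbb Q}0$ over $Y$. Then $(X,B)$ has a good minimal model over $Y$. If $(X,B)$ is $\mathbb Q$-factorial dlt, a minimal model program with scaling reaches it.

**(M3)** [19, Theorem 1.1] If $X$ is normal and $K_X$ is $\mathbb Q$-Cartier, there is a projective birational morphism $\pi:X'\to X$, with reduced exceptional divisor $E$, such that $(X',E)$ is lc and $K_{X'}+E$ is $\pi$-ample.

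## §1. Differential Operators and Connections near a Singular Point

We begin by setting up slopes on an exceptional divisor. Let $\pi:X'\to X$ be a projective birational morphism of normal quasi-projective varieties such that:

$(*)$ *The exceptional locus is a reduced divisor $E$, the pair $(X',E)$ is lc, and $E$ is the support of an effective $\mathbb Q$-Cartier divisor $G$ with $-G$ $\pi$-ample.*

For small $\epsilon>0$, the lc centres of $(X',E-\epsilon G)$ have codimension at least two and are not contained in $E$. Klt singularities are quotient singularities in codimension two [10, Proposition 9.3]. So we can delete a closed subset, whose intersection with $E$ has codimension at least three in $X'$, such that what remains is the coarse space of a smooth Deligne–Mumford stack $\mathfrak X$ without stabilizers in codimension one. Let $\mathfrak E\subset\mathfrak X$ be the preimage of $E$. As $(\mathfrak X,\mathfrak E)$ is lc, we may also assume that $\mathfrak E$ is locally $\{t=0\}$ or $\{tt'=0\}$.

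Fix a component $S$ of $E$ and a very general point $z\in\pi(S)$. Let $\mathfrak F$ be the fibre over $z$ of the normalization of the corresponding component of $\mathfrak E$. Let $\mathfrak D\subset\mathfrak F$ be the preimage of the double locus. The stack $\mathfrak F$ is smooth, of positive dimension, and possibly disconnected. Its coarse space is a big open subset of the fibre $F$ of the normalization of $S$.

Let $\mathcal V$ be the kernel of the surjection $T_{\mathfrak X}(-\log\mathfrak E)|_{\mathfrak F}\to T_z\pi(S)\otimes\mathcal O$. With $e=t\partial_t$, where $t$ is an equation of the branch in question, we have
$$0\to\mathcal O\,e\to\mathcal V\to T_{\mathfrak F}(-\log \mathfrak D)\to0.\tag{1.1}$$

Let $C\subset\mathfrak F$ be the preimage of a general complete intersection curve in $S\cap\pi^{-1}(z)$. We compute degrees on $C$, separately on each component of $\mathfrak F$. A sheaf is *semipositive* if all its quotients have nonnegative degree. The following standard facts hold on $\mathfrak F$, as one sees on a finite Galois cover of $F$.

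- Harder–Narasimhan filtrations exist.
- Tensor products preserve semistability and semipositivity.
- A map between semistable sheaves of the same slope has constant rank in codimension one. Its kernel and image are zero or semistable of that slope.

For a projective lc pair $(F,B)$, the orbifold cotangent sheaf $\Omega^1(F,B)$ is defined on a suitable finite cover. Near a general point of a component $\{x_1=0\}$ of coefficient $b$, it is generated by $x_1^{-b}dx_1,dx_2,\dots$. The theorem of Campana and Păun [5, Theorem 1.3], applied on a log resolution, gives:

**(CP)** *If $K_F+B$ is nef, then $\Omega^1(F,B)$ is semipositive. In particular, if $K_F+B\equiv0$, all its subsheaves have degree at most zero.*

**Lemma 1.1.**

(a) *Suppose that $(X',E+\Delta')$ is lc for some $\Delta'\ge0$ with $K_{X'}+E+\Delta'\equiv0$ over $X$. Then $\mathcal V$ and $T_{\mathfrak X}(-\log\mathfrak E)|_{\mathfrak F}$ are semipositive.*

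(b) *If $K_{X'}+E$ is $\pi$-ample, then $\Omega^1_{\mathfrak X}(\log\mathfrak E)|_{\mathfrak F}$ is semipositive.*

*Proof.* Adjunction gives $(K_{X'}+E)|_F=K_F+B_0$ with $(F,B_0)$ lc. The coefficient of $B_0$ is $1$ along $\mathfrak D$, and $1-1/m$ along any other divisor whose stabilizer has order $m$. Hence $\Omega^1_{\mathfrak F}(\log\mathfrak D)$ is $\Omega^1(F,B_0)$.

In case (b) this sheaf is semipositive by (CP). In case (a) we have $(K_{X'}+E+\Delta')|_F=K_F+B\equiv0$, with $(F,B)$ lc and $B\ge B_0$. Since $\Omega^1(F,B_0)\subset\Omega^1(F,B)$, (CP) shows that $T_{\mathfrak F}(-\log\mathfrak D)$ is semipositive. The sheaves in the statement are obtained from these by extensions with trivial bundles. ∎

The next lemma generalizes the observation of Bernstein, Gelfand and Gelfand [1] that the cubic cone has no differential operator of negative degree. An $r$-linear differential operator $P(u_1,\dots,u_r)$ is *logarithmic along $S$* if, at the generic point of $S$, it is a combination with regular coefficients of products of derivatives of the $u_i$ by logarithmic vector fields.

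**Lemma 1.2.** *Suppose that $K_{X'}+E$ is $\pi$-ample. Then every algebraic multilinear differential operator $P$ on the smooth locus of $X'\setminus E$ is logarithmic along every component of $E$.*

*Proof.* The logarithmic $r$-linear operators of bounded order form a vector bundle $\mathcal P$ on $\mathfrak X$. It is filtered by tensor products of symmetric powers of $T_{\mathfrak X}(-\log\mathfrak E)$. Let $Z\ge0$ be the polar divisor of $P$ as a rational section of $\mathcal P$. It is supported on $E$.

If $S$ is a component of $Z$, then $P$ embeds $\mathcal O(-Z)|_{\mathfrak F}$ in $\mathcal P|_{\mathfrak F}$. By Lemma 1.1(b), $Z$ has nonnegative degree on every component of $C$.

Suppose $Z\ne0$, and put $d=\dim\pi(Z)$. Cut $X'$ by $d$ very general hyperplanes pulled back from $X$, and by $n-2-d$ general hyperplanes of $X'$. We get a normal surface on which $Z$ is a nonzero effective divisor contracted to points. Its self-intersection is therefore negative. But all its components are curves of the kind just considered, so its self-intersection is nonnegative. Hence $Z=0$. ∎

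We turn to connections. Let $\mathcal M$ be a vector bundle on $\mathfrak X$ with a connection having logarithmic poles along $\mathfrak E$. Local sections $\xi$ of $\mathcal V$ act on $\mathcal M|_{\mathfrak F}$ by operators $\nabla_\xi$. We call a subsheaf or quotient *parallel* if it is preserved by these operators. The residue $R=\nabla_e$ is $\mathcal O$-linear. Its eigenvalues are constant on each component of $\mathfrak F$, since regular functions are constant there.

The main difficulty in the following lemma is that $S$ may cross itself, and the residues along the two branches need not commute.

**Lemma 1.3.** *Assume that $E=S$ is irreducible, that the hypothesis of Lemma 1.1(a) holds, and that $\mathcal M|_{\mathfrak F}$ is semipositive. If $\mathcal M|_{\mathfrak F}$ has a parallel quotient of rank one on some component of $\mathfrak F$, then $R$ acts on it by a number with nonnegative real part.*

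*Proof.* Each step $\mathcal G$ of the Harder–Narasimhan filtration of $\mathcal M|_{\mathfrak F}$ is parallel. Indeed, $\mathcal V$ is semipositive, so the linear map $\mathcal V\otimes\mathcal G\to\mathcal M|_{\mathfrak F}/\mathcal G$ vanishes by comparison of slopes. Refine this to a parallel filtration in which each graded piece $\mathcal H$ is semistable and has no nonzero parallel subsheaf of the same slope and smaller rank. All these slopes are nonnegative. We take $C$ general with respect to this filtration and the sheaves built from it below.

Let $\kappa$ be the curvature. For $p\in C$, let $B_p\subset\operatorname{End}\mathcal M_p$ be the unital algebra generated by $R$ and the values at $p$ of
$$\nabla_{\xi_1}\cdots\nabla_{\xi_k}\bigl(\kappa(\xi,\xi')\bigr),\qquad k\ge0,\quad \xi_i,\xi,\xi'\in\mathcal V.\tag{1.2}$$
Call $\rho\in\mathbb C$ an *exponent* if, for some $p\in C$, the $B_p$-module $\mathcal M_p$ has a one-dimensional subquotient on which $R=\rho$. There are finitely many exponents, and the number in the statement is one of them. Let $\rho$ be an exponent of least real part. By the Jordan–Hölder theorem, the corresponding subquotient occurs in some $\mathcal H_p$. We must prove $\operatorname{Re}\rho\ge0$.

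Let $\mathcal B\subset\mathcal End\,\mathcal H$ be the sheaf of unital algebras generated by $R$ and the sections (1.2). It is parallel, since $\nabla_\xi R=\kappa(\xi,e)$.

*Claim: the fibres of $\mathcal B$ along $C$ are commutative and semisimple, and $R=\rho$ on $\mathcal H$.*

If $\mathcal G\subset\mathcal End\,\mathcal H$ is semipositive, so are $\mathcal G\cdot\mathcal G$ and $\mathcal G+\nabla_{\mathcal V}\mathcal G$; the latter is an extension of a quotient of $\mathcal V\otimes\mathcal G$ by $\mathcal G$. Hence $\mathcal B$ is semipositive. As $\mathcal End\,\mathcal H$ is semistable of degree zero, so is $\mathcal B$, and it is a subbundle along $C$.

The kernel $\mathcal N$ of the trace form $\mathcal B\to\mathcal B^*$ is parallel of degree zero. Along $C$ its fibres are the radicals of the algebras $\mathcal B_q$. If $\mathcal N\ne0$, then $\mathcal N\mathcal H$ is a nonzero parallel subsheaf of $\mathcal H$ of the same slope and smaller rank. So $\mathcal N=0$, and the $\mathcal B_q$ are semisimple.

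The commutator ideal $\mathcal J\subset\mathcal B$ is also parallel of degree zero. The map $\mathcal J\otimes\mathcal H\to\mathcal H$ has constant rank along $C$. It is not onto at $p$, where $\mathcal H_p$ has a one-dimensional direct summand. So $\mathcal J=0$ for the same reason as before.

Finally, each spectral idempotent $\varepsilon$ of $R$ lies in $\mathcal B$. It satisfies $\nabla\varepsilon=2\varepsilon\nabla\varepsilon$, so it is parallel. Thus the semisimple endomorphism $R$ has only one eigenvalue on $\mathcal H$. This proves the claim.

Now let $q\in C\cap\mathfrak D$ lie on the component carrying $\mathcal H$. Let $q'\in C$ be the corresponding point of the other branch, and let $R'$ be the residue along that branch. Since $t'\partial_{t'}$ is a local section of $\mathcal V$, the operator $R'$ preserves our filtration at $q$ and normalizes $\mathcal B_q$. A commutative semisimple algebra has no nonzero derivations, so $R'$ commutes with $\mathcal B_q$.

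Each eigenspace of $R'$ on $\mathcal H_q$ therefore contains a $\mathcal B_q$-stable line. The values of (1.2) are the same at $q$ and $q'$, so this line is a $B_{q'}$-subquotient of $\mathcal M_{q'}=\mathcal M_q$. Hence every eigenvalue of $R'$ on $\mathcal H_q$ is an exponent. With $h=\operatorname{rk}\mathcal H$, we obtain
$$\operatorname{Re}\operatorname{tr}(R'|\mathcal H_q)\ge h\operatorname{Re}\rho.\tag{1.3}$$

Let $u$ be a local equation of $\mathfrak E$. By (1.1), the connection form of $\det\mathcal H$ in a local frame is $h\rho\,du/u+\theta$, where $\theta$ is a logarithmic form on $\mathfrak F$. Its residue along $\mathfrak D$ is $\operatorname{tr}R'-h\rho$. Multiplying the frame and $u$ by units $a$ and $b$ changes $\theta$ by $d\log a-h\rho\,d\log b$. The residue theorem on $C$ now gives
$$\deg\mathcal H+h\rho\,\deg\mathcal O(\mathfrak E)=-\sum_{q}m_q\bigl(\operatorname{tr}(R'|\mathcal H_q)-h\rho\bigr),$$
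where $m_q>0$ are the local intersection numbers of $C$ and $\mathfrak D$. The right side has real part at most zero by (1.3). Since $\deg\mathcal H\ge0$ and $\deg\mathcal O(\mathfrak E)<0$, we conclude that $\operatorname{Re}\rho\ge0$. ∎

We can now compare a connection on two birational models. The lattice in the proof is obtained by the saturation process of Gérard and Levelt [9].

**Proposition 1.4.** *Let $X_1,X_2$ be normal affine varieties with the same function field and with $K_{X_i}$ $\mathbb Q$-Cartier. Let $S$ be a common lc place of lc pairs $(X_1,\Delta_1)$ and $(X_2,\Delta_2)$. Let $\mathcal W_i$ be algebraic vector bundles with connection on $X_{i,\rm reg}$ which are dual to each other, as bundles with connection, at the generic point. Then*
$$\operatorname{ord}_S\langle a_1,a_2\rangle\ge0\qquad\text{for all } a_i\in H^0(X_{i,\rm reg},\mathcal W_i).$$

*Proof.* Let $\mathcal O_v$ be the valuation ring of $S$, with uniformizer $t$. We first work on one model and drop the index. Choose finitely many global sections which generate $\mathcal W$ and include $a$. Let $L$ be the $\mathcal O_v$-module generated by these sections and their iterated derivatives along vector fields logarithmic along $S$.

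*Claim: $L$ is finitely generated. If $H$ is a quotient of $L/tL$ preserved by all logarithmic derivatives, then $\operatorname{Re}\operatorname{tr}(R|H)\ge0$ at a very general point of $S$.*

If $S$ is a divisor on $X$, then $L$ is the stalk of $\mathcal W$ and $R=0$. So let $S$ be exceptional.

Take a $\mathbb Q$-factorial dlt modification of $(X,\Delta)$ on which $S$ appears, and apply (M2) with $B'=S$. The steps of the resulting program are $S$-positive, so $S$ survives, and $-S$ becomes semiample over $X$. On its ample model $\pi:X'\to X$, the divisor $-S$ is $\pi$-ample, so $S$ is the whole exceptional locus. Moreover $K_{X'}$ is $\mathbb Q$-Cartier and
$$K_{X'}+S+\pi_*^{-1}\Delta=\pi^*(K_X+\Delta).$$
Thus $(*)$ and the hypothesis of Lemma 1.1(a) hold.

On $\mathfrak X$, let $\mathcal G_0$ be the sheaf of rational sections generated by the chosen sections. Put
$$\mathcal G_{k+1}=\mathcal G_k+\nabla_{T_{\mathfrak X}(-\log\mathfrak E)}\mathcal G_k,\qquad \mathcal L_k=\mathcal G_k^{**}.$$
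The sheaf $\mathcal G_{k+1}/\mathcal G_k$ is a quotient of $T_{\mathfrak X}(-\log\mathfrak E)\otimes\mathcal G_k$. By induction $\mathcal G_k|_{\mathfrak F}$ is semipositive. It maps generically onto $\mathcal L_k|_{\mathfrak F}$, which is therefore semipositive too.

On the other hand $\det\mathcal L_k=(\det\mathcal L_0)(l_k\mathfrak E)$, where $l_k$ is the length of $\mathcal L_k/\mathcal L_0$ along $S$. Since $\deg\mathcal O(\mathfrak E)<0$, the $l_k$ are bounded. So the $\mathcal L_k$ stabilize to a reflexive sheaf $\mathcal L$ with stalk $L$. It has a logarithmic connection and is locally free outside codimension three. Lemma 1.3, applied to $\bigwedge^{\operatorname{rk}H}\mathcal L$ and its quotient $\det H$, proves the claim.

We now have lattices $L_1,L_2$. Write $\langle L_1,L_2\rangle=t^j\mathcal O_v$. The nonzero pairing $\beta=t^{-j}\langle\ ,\ \rangle$ modulo $t$ satisfies
$$\xi\beta(x,y)+j\,\frac{\xi t}{t}\,\beta(x,y)=\beta(\nabla_\xi x,y)+\beta(x,\nabla_\xi y)$$
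for logarithmic $\xi$. So its two kernels are preserved by logarithmic derivatives. Dividing by them gives nonzero quotients $H_i$ of $L_i/tL_i$ in perfect duality. Taking $\xi=t\partial_t$, we find
$$j\operatorname{rk}H_1=\operatorname{tr}(R|H_1)+\operatorname{tr}(R|H_2).$$
The claim gives $j\ge0$. Since $a_i\in L_i$, the proposition follows. ∎

## §2. Normal Conformal Varieties with Non-Nef Canonical Divisors

We first give examples of the two cases of the theorem.

**Example A.** Let a finite group $\Gamma$ act on $Q^n$, freely in codimension one. Every automorphism of $Q^n$ preserves its standard conformal structure. So $Q^n/\Gamma$ is a klt conformal variety with ample anticanonical divisor.

**Example B.** We modify a compact quotient of the Lie ball along a subvariety of codimension two. The modification and the Poincaré series below are of the kind used by Looijenga [17]. The congruence argument goes back to Millson [18].

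Let $\langle\ ,\ \rangle$ be the bilinear form of
$$x_1^2+\dots+x_n^2-\sqrt2\,(x_{n+1}^2+x_{n+2}^2)$$
on $\mathbb Z[\sqrt2]^{n+2}$, with standard basis $e_i$. Its Galois conjugate is positive definite. Let $\mathbb D\subset Q^n$ be a component of $\{[z]:\langle z,z\rangle=0,\ \langle z,\bar z\rangle<0\}$. Let $\Lambda$ be a torsion-free subgroup of finite index in the integral special orthogonal group, preserving $\mathbb D$ and congruent to the identity modulo $3$.

The manifold $M=\Lambda\backslash\mathbb D$ is compact [4] and conformal. The bundle $\mathcal O(-1)$ descends to a line bundle $\lambda$ on $M$, and $K_M=n\lambda$ is ample.

Let $v\in\Lambda e_i$ and $w\in\Lambda e_j$, with $i,j\in\{1,2\}$. Suppose that $v^\perp$ and $w^\perp$ meet in $\mathbb D$. Then $v,w$ are unit vectors in a positive definite subspace. So $\langle v,w\rangle$ and its conjugate both lie in $[-1,1]$, which forces $\langle v,w\rangle\in\{0,\pm1\}$. The congruence gives $\langle v,w\rangle=\delta_{ij}$, and hence $v=w$ if $i=j$.

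It follows that the images $D_1,D_2\subset M$ of $e_1^\perp,e_2^\perp$ are smooth divisors meeting transversally. Their intersection $\Sigma$ is nonempty, of dimension $n-2\ge1$. The equations $\langle z,v\rangle$ show that $\mathcal O(D_i)|_{D_i}\cong\lambda^{-1}|_{D_i}$.

For $z$ in a compact subset of the punctured cone over $\mathbb D$, and $v\in\Lambda e_i$, we have $\|v\|^2\le c\,(1+|\langle z,v\rangle|^2)$. The conjugates of the $v$ are bounded, and $\mathbb Z[\sqrt2]^{n+2}$ is a lattice in $\mathbb R^{2n+4}$. So for $k>2n+4$ the series
$$\sum_{v\in\Lambda e_i}\langle z,v\rangle^{-k}$$
converges. It defines a section of $k(\lambda+D_i)$ with no zero on $D_i$. Since $\lambda$ is ample, $\lambda+D_i$ is semiample.

Let $\sigma:\widetilde M\to M$ be the blow-up of $\Sigma$. Its exceptional divisor is $G=\Sigma\times\mathbb P^1$. The strict transforms $\widetilde D_1,\widetilde D_2$ are disjoint, so both divisors
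$$L=\sigma^*(2\lambda+D_1+D_2),\qquad L'=\widetilde D_1+\sigma^*(\lambda+D_2)=\widetilde D_2+\sigma^*(\lambda+D_1)$$
are semiample. Let $\tau:\widetilde M\to X$ be the contraction onto a normal projective variety defined by $L+L'$.

The $L$-trivial curves are exactly those in $G$, and $L'|_G\equiv\Sigma\times\{\rm pt\}$. Hence $\tau$ is an isomorphism off $G$ and contracts each component of $G$ onto a curve. Thus $M\setminus\Sigma$ is a big open subset of $X$, and $X$ is conformal.

Both $L$ and $L'$ descend to $\mathbb Q$-Cartier divisors on $X$, and $L-L'=\sigma^*\lambda+G$. Therefore $K_X$ is $\mathbb Q$-Cartier, with
$$\tau^*K_X=n(\sigma^*\lambda+G),\qquad K_{\widetilde M}=\tau^*K_X-(n-1)G.$$
The first formula shows that $\tau^*K_X$ has degree $-n$ on a nontrivial fibre of $\sigma$, so $K_X$ is not nef. The second shows that $X_{\rm sing}=\operatorname{Nlc}(X)=\tau(G)$.

We now state the main theorem.

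**Theorem 2.1.** *Let $X$ be a normal projective variety of dimension $n\ge3$ with a conformal structure. Suppose that $K_X$ is $\mathbb Q$-Cartier and not nef. Then exactly one of the following holds.*

1. *$X\cong Q^n/\Gamma$ with its standard conformal structure, where $\Gamma$ is a finite group acting freely in codimension one.*
2. *There is an irreducible curve $C\subset X_{\rm sing}$ which meets $\operatorname{Nlc}(X)$ and has $K_X\cdot C<0$.*

*Both cases occur for every $n\ge3$.*

For the proof, **assume that (2) fails**. Then $K_X$ is nonnegative on every curve in $\operatorname{Nlc}(X)$. By (M1) there is a contraction
$$\phi:X\to Y$$
of a $K_X$-negative extremal ray. The divisor $-K_X$ is $\phi$-ample, and $\phi$ is finite on $\operatorname{Nlc}(X)$. We study $\phi$ in four lemmas.

We need the normal conformal connection, in the form of the adjoint tractor bundle; see [15] and [6]. This is a bundle $\mathcal A$ of Lie algebras of type $\mathfrak{so}(n+2)$ on $X_{\rm reg}$, with a subbundle $\Omega^1\subset\mathcal A$ and a connection $\nabla$. A local metric $g$ in the conformal class gives a grading
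$$\mathcal A=T\oplus\mathfrak{co}(T)\oplus\Omega^1,\qquad \nabla_u=\nabla^g_u+\operatorname{ad}u+\operatorname{ad}\mathsf P(u).\tag{2.1}$$
Here $\nabla^g$ is the Levi-Civita connection and $\mathsf P:T\to\Omega^1$ is, up to sign, the Schouten tensor. Replacing $g$ by $fg$ changes the grading by $\exp\operatorname{ad}(\pm\frac12\,df/f)$. In particular $(\mathcal A,\nabla)$ is algebraic. If $\nabla$ is flat, the conformal structure is locally isomorphic to that of $Q^n$, and the parallel sections project to the vector fields of $\mathfrak{so}(n+2)$.

A generator $s$ of $mK_X$ on an open set $U\subset X_{\rm reg}$ determines a metric $g$ in the conformal class by $(\det g)^m=s^2$. This metric is defined only up to $nm$-th roots of unity. Its Levi-Civita connection and the grading (2.1) are single-valued and algebraic on $U$.

**Lemma 2.2.** *No positive-dimensional fibre of $\phi$ meets $\operatorname{Nlc}(X)$.*

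*Proof.* Suppose that one does. Let $\pi:X'\to X$ be as in (M3), and write
$$K_{X'}+E=\pi^*K_X-G.$$
Then $-G$ is $\pi$-ample. By the negativity lemma, $G$ is effective and its support is the whole exceptional locus. So $(*)$ holds, and $\pi(E)=\operatorname{Nlc}(X)$.

Our fibre contains a curve which meets $\operatorname{Nlc}(X)$ without lying in it. Its strict transform has positive intersection with $G$. On the $(K_{X'}+E)$-nonnegative part of $\overline{NE}(X'/Y)$ we have $G\le\pi^*K_X\le0$. So (M1) gives an extremal contraction $\psi:X'\to Y'$ over $Y$ whose curves $\gamma$ satisfy $G\cdot\gamma>0$.

Such a curve is not contracted by $\pi$. Its image $\pi(\gamma)$ is a $K_X$-negative curve meeting $\operatorname{Nlc}(X)$, so it is not contained in $X_{\rm sing}$. In particular $\gamma\not\subset E$. A surface in a fibre of $\psi$ would meet the $\mathbb Q$-Cartier divisor $G$ in a curve. Hence
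$$\text{the fibres of }\psi\text{ have dimension at most one.}\tag{2.2}$$

Fix $\gamma$, and choose $c>0$ with $(\pi^*K_X+cG)\cdot\gamma=0$. By (M1) there is an affine neighbourhood $Y_0$ of $y=\psi(\gamma)$ such that $m(\pi^*K_X+cG)$ has a generator $s$ on $W=\psi^{-1}(Y_0)$, for a sufficiently divisible $m$. It determines a metric $g$ on the smooth locus of $W\setminus E$.

*Claim: let $f_1,\dots,f_r\in\mathcal O(Y_0)$ and $r,k_i\ge1$. Every complete contraction $I$ of*
$$(\nabla^g)^{k_1}f_1\otimes\dots\otimes(\nabla^g)^{k_r}f_r$$
*with $g^{-1}$ vanishes at a general point of $\gamma$.*

The function $I^{nm}$ is single-valued, and it is regular on $W\setminus E$ by normality. Let $S$ be a component of $E$ meeting $W$. Choose a generator $s_0$ of $mK_X$ on an affine neighbourhood $X_0$ of the generic point of $\pi(S)$, with metric $g_0$. Then $h=s_0/s$ vanishes along $S$, and $g=h^{-2/nm}g_0$. The formula for a conformal change of Levi-Civita connection gives
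$$I=h^{(k_1+\dots+k_r)/nm}\sum_jP_j(f_1,\dots,f_r,\log h,\dots,\log h).$$
Here each $P_j$ is a multilinear differential operator built from $g_0$ and its connection, and it kills constants in each variable.

Each $P_j$ is defined up to $nm$-th roots of unity, so its $nm$-th tensor power is an algebraic operator on $X_{0,\rm reg}$. By Lemma 1.2, applied over $X_0$, this power is logarithmic along $S$. All logarithmic derivatives of positive order of the $f_i$ and of $\log h$ are regular along $S$. Thus every term of the sum has nonnegative order along $S$, and $I^{nm}$ vanishes along $S$.

So $I^{nm}$ is regular on $W$ and vanishes on $E\cap W$. It is constant on the complete curve $\gamma$, which meets $E$. This proves the claim.

Now let $f_1,\dots,f_N$ generate the ideal of $y$, and let $p\in\gamma$ be general. In normal coordinates of $g$ at $p$, write $f_i=\sum_{k\ge1}F_{ik}$ with $F_{ik}$ homogeneous of degree $k$. The form $k!\,F_{ik}$ is the symmetrization of $(\nabla^g)^kf_i(p)$.

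By the first fundamental theorem of invariant theory, the homogeneous $O(n)$-invariants of positive degree in finitely many $F_{ik}$ are combinations of complete contractions. They all vanish, by the claim. By the Hilbert–Mumford criterion, for each $k_0$ there is a one-parameter subgroup $\mu$ of $O(n)$ such that
$$\lim_{t\to0}\mu(t)F_{ik}=0\qquad\text{for all } i\text{ and all }k\le k_0.$$
These forms then vanish on the subspace of vectors $x\in T_p$ for which $\mu(t)x$ stays bounded as $t\to0$. The weights of $\mu$ are symmetric about zero, so this subspace has dimension at least $n/2$.

The subspaces of dimension $\lceil n/2\rceil$ on which all $F_{ik}$ with $k\le k_0$ vanish thus form a nonempty closed subset of a Grassmannian. These subsets decrease with $k_0$, so they have a common point. The exponential map sends a neighbourhood of zero in that subspace into $\psi^{-1}(y)$. Hence $\dim\psi^{-1}(y)\ge\lceil n/2\rceil\ge2$, contradicting (2.2). ∎

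**Lemma 2.3.** *The contraction $\phi$ is not birational.*

*Proof.* Suppose that it is, and let $y\in Y$ have a positive-dimensional fibre. By Lemma 2.2 we may replace $Y$ by an affine neighbourhood of $y$ over which $X$ is lc.

Let $\Delta_0$ be a general member of $|-lK_X|$ divided by $l$, for $l$ large and divisible. Then $(X,\Delta_0)$ is lc. Add to $\Delta_0$ the average of many general divisors from $\mathfrak m_y\mathcal O_X$, multiplied by the lc threshold of this ideal, which may be zero. We obtain an lc pair $(X,\Delta)$ with $K_X+\Delta\sim_{\mathbb Q}0$, and an lc place $S$ whose centre on $Y$ is $y$.

By (M2), $X$ has a canonical model $X^+$ over $Y$. The map $X\dashrightarrow X^+$ extracts no divisor, so $X^+$ inherits a conformal structure. If $\Delta^+$ is the transform of $\Delta$, then $(X^+,\Delta^+)$ is crepant to $(X,\Delta)$. So it is lc, with $S$ as an lc place. Since $-K_X$ and $K_{X^+}$ are ample over $Y$, and $\phi$ is not an isomorphism over $y$, [16, Lemma 3.38] gives
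$$A_{X^+}(S)>A_X(S).\tag{2.3}$$

Choose affine neighbourhoods $X_1\subset X$ and $X_2\subset X^+$ of the generic points of the centres of $S$, with generators $s_i$ of $mK_{X_i}$. The inclusion $\Omega^1\subset\mathcal A$ makes $s_i$ a section of
$$\mathcal W=\Bigl(\textstyle\bigwedge^n\mathcal A\Bigr)^{\otimes m}$$
on $X_{i,\rm reg}$. This bundle has a connection, which is the same on both models at the generic point.

The grading (2.1) defined by $s_2$ gives a projection $\mathcal A\to\Omega^1$ on $X_{2,\rm reg}$. Hence there is a section $b$ of $\mathcal W^*$ on $X_{2,\rm reg}$ with $\langle s_2,b\rangle=1$. Proposition 1.4 now yields
$$0\le\operatorname{ord}_S\langle s_1,b\rangle=\operatorname{ord}_S(s_1/s_2)=m\bigl(A_X(S)-A_{X^+}(S)\bigr).$$
This contradicts (2.3). ∎

In the last two lemmas, semistability of $\mathcal A$ plays the role that triviality along rational curves plays in [3].

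**Lemma 2.4.** *$Y$ is a point. For an ample polarization on $X$, the bundle $\mathcal A$ is semistable of degree zero and $\mu_{\min}(T_X)>0$.*

*Proof.* By Lemmas 2.2 and 2.3, a general fibre $F$ of $\phi$ is an lc Fano variety of positive dimension. We work on its big open subset $F\cap X_{\rm reg}$. There is an lc pair $(F,B)$ with $K_F+B\sim_{\mathbb Q}0$, so $T_F$ is semipositive by (CP). The normal bundle of $F$ is trivial, so $T_X|_F$ is semipositive as well.

As in Lemma 1.3, the steps of the Harder–Narasimhan filtration of $\mathcal A|_F$ are parallel along $F$. A bundle with a connection on a complete curve has degree zero. Hence $\mathcal A|_F$ is semistable of degree zero.

Let $\mathcal P\subset T_X|_F$ be the part of the Harder–Narasimhan filtration with positive slopes. It is nonzero because $-K_X|_F$ is ample, and it lies in $T_F$. Its annihilator
$$\mathcal P^\perp\subset\Omega^1_X|_F\subset\mathcal A|_F$$
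is saturated of degree zero. By comparison of slopes, the linear map $\mathcal P\otimes\mathcal P^\perp\to\mathcal A|_F/\mathcal P^\perp$ induced by $\nabla$ vanishes. By (2.1) this gives $[u,\eta]=0$ for all $u\in\mathcal P$ and $\eta\in\mathcal P^\perp$.

The Killing form pairs $T$ and $\Omega^1$ by a nonzero multiple of the natural pairing. By its invariance, $\eta([a,u])=0$ for every $a\in\mathfrak{co}(T)$. So the general fibre of $\mathcal P$ is $\mathfrak{co}(n)$-invariant. For $n\ge3$ the representation $\mathbb C^n$ is irreducible. Therefore $\mathcal P=T_X|_F$, and $F=X$. ∎

**Lemma 2.5.** *The connection on $\mathcal A$ is flat, with finite monodromy.*

*Proof.* The curvature is a map $\bigwedge^2T_X\to\mathcal End\,\mathcal A$. By Lemma 2.4 its source has positive minimal slope and its target is semistable of degree zero. So it vanishes.

The horizontal distribution is therefore a regular foliation on the projective completion $\mathbb P\to X_{\rm reg}$ of the vector bundle $\mathcal A$. Its tangent bundle is the pull-back of $T_X$. By the Mehta–Ramanathan theorem, $T_X$ is ample on a general complete intersection curve $C\subset X_{\rm reg}$ of high degree. Every point of $\mathbb P|_C$ lies on a section over $C$, and the foliation is ample along that section.

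We apply the theorem of Bogomolov and McQuillan in the form [14, Theorem 1]. It states that if a foliation on a normal projective variety is regular and ample along a complete curve in the smooth locus, then the leaf through any point of that curve is algebraic. Applied to a compactification of $\mathbb P$, it shows that all leaves through $\mathbb P|_C$ are algebraic. These leaves are coverings of $X_{\rm reg}$, so they have finite degree. Thus every vector in a fibre of $\mathcal A$ over $C$ has finite orbit under monodromy. Applying this to a basis, we see that the monodromy group is finite. ∎

**Proof of Theorem 2.1.** The two cases exclude each other, since $Q^n/\Gamma$ is klt. Examples A and B show that both occur.

Assume that (2) fails, and let $\Gamma$ be the finite monodromy group of Lemma 2.5. The corresponding étale cover $\widetilde U\to X_{\rm reg}$ extends to a finite Galois cover $\widetilde X\to X$, with $\widetilde X$ normal and projective.

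The parallel sections of $\mathcal A$ give a Lie algebra $\mathfrak{so}(n+2)$ of conformal vector fields on $\widetilde U$, locally isomorphic to that of $Q^n$. These vector fields extend to $\widetilde X$ by normality, and they integrate to an algebraic action of $\operatorname{Spin}(n+2,\mathbb C)$.

The orbit of a point of $\widetilde U$ is open. The Lie algebra of its stabilizer is that of a point of $Q^n$. A parabolic subgroup is connected and is the normalizer of its Lie algebra, so this orbit is $Q^n$. Being compact, it is all of $\widetilde X$. The conformal structure on it is invariant, hence standard. Thus $X=Q^n/\Gamma$, and $\Gamma$ acts freely on the big open set $\widetilde U$. ∎

**Corollary 2.6.** *Let $X$ be as in Theorem 2.1. If $X$ has isolated singularities, of any kind, or if $X$ is log canonical, then $X\cong Q^n/\Gamma$. If $X$ has isolated complete intersection singularities, then $X\cong Q^n$.*

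*Proof.* Each hypothesis excludes case (2). An isolated complete intersection singularity of dimension at least three has a simply connected link, so in the last case $Q^n\to X$ is étale. Then $1=\chi(\mathcal O_{Q^n})=|\Gamma|\,\chi(\mathcal O_X)$, and $\Gamma$ is trivial. ∎
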